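\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\A}{\mathcal A}
\newcommand{\Ab}{\overline{\mathcal A}_{BV}}
\newcommand{\Pl}{\mathcal P}
\newcommand{\Ha}{\mathcal H}
\newcommand{\Le}{\mathcal L}
\newcommand{\gm}{\mathbf m}
\newcommand{\gn}{\mathbf n}
\newcommand{\e}{\varepsilon}
\newcommand{\vf}{\varphi}
\newcommand{\res}{\mathbin{\llcorner}}
\newcommand{\wc}{\rightharpoonup}
\newcommand{\pr}{\mathrm{pr}_\#}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\hull}{hull}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\Lip}{Lip}

\title{Strict BV relaxed area of maps into the plane:\\
explicit formula and locality in every dimension}
\author{Claude}
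\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We compute the relaxation of the graph area under strict convergence for every map of bounded variation from an $n$-dimensional domain into the plane. To such a map we attach a measure built from planar Plateau problems. The relaxed area is finite exactly when this measure is finite. It is then the smallest measure dominating both the Plateau measure and the mass of the Cartesian current enclosing the graph. This proves the locality conjecture of Carano and Mucci, and extends their formula for circle-valued Sobolev maps to all of $BV$. An example shows that the part of the energy not seen by currents may be diffuse.
\end{abstract}

\noindent{\bf AMS subject classification:} 49J45, 49Q05, 49Q15, 49Q20.

\section*{Introduction}

Let $\Omega\subset\R^n$ be a bounded open set, $n\ge2$. The graph of a smooth map $v$ from an open set $U\subset\Omega$ into $\R^2$ has area
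$$\A(v,U):=\int_U\sqrt{1+|\nabla v|^2+|M_2(\nabla v)|^2}\,dx ,$$
where $M_2(\nabla v)$ is the vector of the $2\times2$ minors. For $u\in BV(\Omega,\R^2)$ we study
$$\Ab(u,U):=\inf\Bigl\{\liminf_{k\to\infty}\A(u_k,U)\ \Big|\ u_k\in C^1(U,\R^2),\ u_k\to u\text{ strictly in }BV(U,\R^2)\Bigr\}.$$
Strict convergence means that $u_k\to u$ in $L^1$ and $|Du_k|(U)\to|Du|(U)$.

With $L^1$-convergence alone, the relaxed area is not subadditive in $U$, as Acerbi and Dal Maso showed in \cite{AcDM}. Strict convergence is more rigid. Mucci \cite{Mu} proved that the graphs of all strictly converging sequences with bounded area have the same limit, a Cartesian current $T_u$. For $n=2$, the value of $\Ab$ is known for circle-valued Sobolev maps \cite{BCS1}, piecewise Lipschitz maps \cite{BCS2} and $0$-homogeneous maps \cite{Ca}. In the same dimension, Scala \cite{Sc} proved that $\Ab(u,\cdot)$ is a measure.

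In arbitrary dimension, Carano and Mucci \cite{CM} proved that a map $u\in W^{1,1}(B^n,\mathbb S^1)$ has finite relaxed area if and only if its current of singularities $\mathbb P(u)$ is integer multiplicity (i.m.) rectifiable with finite mass, and that then
$$\Ab(u,B^n)=\int_{B^n}\sqrt{1+|\nabla u|^2}\,dx+\pi\,\mathbf M(\mathbb P(u)).$$
They left open the extension to maps with a Cantor part, and the treatment of jumps, even for $n=2$. They also conjectured that $\Ab(u,\cdot)$ is a measure for planar targets in every dimension, and showed that this fails for maps from $\R^3$ to $\R^3$. The recent paper \cite{MS} passes from the area to polyconvex integrands when the relaxed area is known to be the mass of $T_u$, and records the conjecture as still open.

We settle these questions for all maps in $BV(\Omega,\R^2)$. The current $T_u$ cannot give the whole answer, since a loop may have winding number zero around every point and still need a positive area to be contracted. As in \cite{Pa,DP,BCS2}, we therefore consider, for a Lipschitz loop $\gamma$ in $\R^2$, the \emph{Plateau area}
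$$P(\gamma):=\inf\Bigl\{\int_{D^2}|\det\nabla w|\,dx\ \Big|\ w\in\Lip(D^2,\R^2),\ w=\gamma\text{ on }\partial D^2\Bigr\},$$
where $D^2$ is the unit disk. Let $F\subset\R^n$ be a two-dimensional convex polygon, of area $|F|$. For a.e.\ $z$ with $z+F\subset\Omega$, the restriction of $u$ to $z+\partial F$ has bounded variation. Filling its jumps with segments gives a loop, whose Plateau area we call $P(u,z+F)$. For a triangle $\Delta$ and an open set $U$ we put
$$p_\Delta(U):=\frac1{|\Delta|}\int_{\{z\,:\,z+\Delta\subset U\}}P(u,z+\Delta)\,dz,\qquad
\Pl_u(U):=\sup\sum_jp_{\Delta_j}(U_j).$$
The supremum is over finite families of triangles $\Delta_j$ and of disjoint open sets $U_j\subset U$. We shall see that $\Pl_u$ extends to a Borel measure, the \emph{Plateau measure} of $u$. Its definition involves no approximating sequence.

When $T_u$ exists, we denote by $\gm_u(E)$ its mass in $E\times\R^2$. All components of $T_u$ are given by explicit formulas in terms of $u$, see \eqref{m1} and \eqref{m2}. We write $\gm_u\vee\Pl_u$ for the smallest measure dominating both $\gm_u$ and $\Pl_u$. Our Main Result is the following.

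\begin{theorem}\label{Tmain}
Let $n\ge2$ and $u\in BV(\Omega,\R^2)$. Then $\Ab(u,\Omega)<\infty$ if and only if $\Pl_u(\Omega)<\infty$. In that case
$$\Ab(u,U)=(\gm_u\vee\Pl_u)(U)\qquad\text{for every open set }U\subset\Omega .$$
Moreover, there is a Borel set $N$ with $\Ha^{n-1}(N)=0$ such that
$$\gm_u\vee\Pl_u=\gm_u\res(\Omega\setminus N)+\Pl_u\res N .$$
\end{theorem}

\begin{corollary}\label{Cloc}
For every $n\ge2$ and $u\in BV(\Omega,\R^2)$, the set function $U\mapsto\Ab(u,U)$ is the restriction to open sets of a Borel measure.
\end{corollary}

\begin{corollary}\label{Ccircle}
Let $u\in BV(\Omega,\mathbb S^1)$ with $D^Ju=0$. Then $\Ab(u,\Omega)<\infty$ if and only if $\mathbf M(\mathbb P(u))<\infty$. In that case $\mathbb P(u)$ is i.m.\ rectifiable and
$$\Ab(u,\Omega)=\int_\Omega\sqrt{1+|\nabla u|^2}\,dx+|D^Cu|(\Omega)+\pi\,\mathbf M(\mathbb P(u)).$$
\end{corollary}

The lower bound in Theorem~\ref{Tmain} is short. For the upper bound we keep $u$ on the edges of a fine grid, solve Plateau problems on the $2$-faces, and concentrate the energy on the dual complex. The cost is sharp if the grid is well oriented and the target is first sheared so as to absorb part of the Jacobian. Two facts show that good choices exist. Outside an $\Ha^{n-1}$-null set, Plateau areas reduce to winding numbers. On an $\Ha^{n-1}$-null set, only one plane of the grid contributes.

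Several tools are borrowed. Homogeneous extensions on randomly translated grids and random radial projections come from the deformation theorem \cite{Fe} and from \cite{Bet}. The concentration device is a form of the opening technique of \cite{BL}. Puncturing the target to compare homotopy with degree goes back to the theory of Lebesgue area \cite{Ce}, and Plateau areas are computed by words in a free group in \cite{Nie}. On null sets we rely on \cite{AM,ADHR}.

Section~\ref{S1} collects preliminaries, and Section~\ref{S2} treats two examples. In Section~\ref{S3} we deduce Theorem~\ref{Tmain} from four technical results, which are proved in Section~\ref{S4}. Section~\ref{S5} contains final remarks.

\section{Notation and preliminary results}\label{S1}

We follow \cite{AFP} for $BV$ maps and \cite{GMS} for currents. For matrices $G,H\in\R^{2\times n}$ with rows $G^j,H^j$ we set
$$JG:=G^1\wedge G^2,\quad G\times H:=G^1\wedge H^2+H^1\wedge G^2,\quad f(G):=\sqrt{1+|G|^2+|JG|^2}.$$
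Then $J(G+H)=JG+G\times H+JH$ and $|G\times H|\le|G||H|$. We write $Jv:=J(\nabla v)$, so that $\A(v,U)=\int_Uf(\nabla v)\,dx$. By the Meyers--Serrin smoothing procedure, locally Lipschitz maps may be used in the definition of $\Ab$. The projection on $\Omega$ of a measure on $\Omega\times\R^2$ is denoted by $\pr$.

\subsection{The planar Plateau problem}
Let $\ell(\gamma)$ be the length of a loop and $\ind(\gamma,y)$ its winding number around $y$. By the area formula,
$$I(\gamma):=\int_{\R^2}|\ind(\gamma,y)|\,dy\le P(\gamma).$$
If $H$ is a Lipschitz homotopy from $\gamma$ to $\gamma'$, then $\int|JH|$ bounds both $|P(\gamma)-P(\gamma')|$ and $\|\ind(\gamma,\cdot)-\ind(\gamma',\cdot)\|_{L^1}$. Hence $P$ does not depend on the parametrization. The linear homotopy shows that both quantities are at most
\begin{equation}\label{cont}
\|\gamma-\gamma'\|_\infty\,\bigl(\ell(\gamma)+\ell(\gamma')\bigr).
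\end{equation}
Gluing fillings shows that $P$ is subadditive under subdivision of a polygon.

\subsection{Functions of bounded variation}
The \emph{completed graph} of a $BV$ function of one variable is its graph with the jumps filled by vertical segments. The next lemma is of the type used in \cite{BCS2,Sc}.

\begin{lemma}\label{Llines}
Let $u_k\to u$ strictly in $BV(U,\R^2)$ and let $F$ be a convex polygon. Along a subsequence, for a.e.\ $z$ with $z+F\subset U$, the completed graphs of $u_k$ over $z+\partial F$ have equi-Lipschitz parametrizations converging uniformly to one of the completed graph of $u$. In particular $P(u_k,z+F)\to P(u,z+F)$.
\end{lemma}

\begin{proof}
By Reshetnyak's continuity theorem, $|D_eu_k|(U)\to|D_eu|(U)$ for each direction $e$. On the lines parallel to $e$ the variation is lower semicontinuous, and its integral over the lines converges. So, along a subsequence, the restrictions converge strictly on a.e.\ line, and hence on a.e.\ translate of each side of $F$.

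Let then $g_k\to g$ strictly on an interval. Parametrize the completed graphs by $s_k(t)=t+|Dg_k|([0,t])$, with unit speed on the jumps. These curves are $1$-Lipschitz for the norm $|t|+|y|$. At continuity points of $g$, both $g_k(t)$ and $s_k(t)$ converge. Thus any uniform limit agrees with the parametrization for $g$, except possibly on the parameter intervals of the jumps. There it joins $g(t^-)$ to $g(t^+)$ in time $|g(t^+)-g(t^-)|$, so it follows the segment.
\end{proof}

There is a Borel set $N_u$ with $\Ha^{n-1}(N_u)=0$ and the following property \cite[Ch.~3]{AFP}. For $x\notin N_u$, the maps $u(x+\rho\,\cdot)$ converge locally strictly, as $\rho\to0$, to a map taking constant values $u^\pm(x)$ on the two sides of a hyperplane. We put $S_x:=[u^-(x),u^+(x)]$, which is a point if $x\notin J_u$. By Lemma~\ref{Llines}, for such $x$ and any square $Q$,
\begin{equation}\label{near}
\begin{gathered}
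\text{the loop of $u$ over $x+\rho(z+\partial Q)$ lies within distance $o(1)$ of $S_x$}\\
\text{as $\rho\to0$, locally in measure with respect to $z$.}
\end{gathered}
\end{equation}

Define measures on $\Omega\times\R^2$ by $m_0:=(\mathrm{Id},u)_\#\Le^n$ and
\begin{equation}\label{m1}
\int\psi\,dm_1:=\int_\Omega\int_0^1\psi\bigl(x,su^+(x)+(1-s)u^-(x)\bigr)\,ds\,dDu(x).
\end{equation}
Jerrard and Jung \cite{JJ} proved that $(\mathrm{Id},u_k)_\#(\nabla u_k\,\Le^n)\wc m_1$ whenever smooth maps $u_k$ converge strictly to $u$. If the $u_k$ are mollifications of $u$, the total variations of $(\mathrm{Id},u_k)_\#((1,\nabla u_k)\Le^n)$ also converge locally to that of $(m_0,m_1)$, so Reshetnyak's theorem applies to these measures.

\subsection{The Plateau measure}
\begin{lemma}
$\Pl_u$ is the restriction to open sets of a Borel measure, and
\begin{equation}\label{poly}
\int_{\{z\,:\,z+F\subset U\}}P(u,z+F)\,dz\le|F|\,\Pl_u(U)
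\end{equation}
for every convex polygon $F$ and open set $U$.
\end{lemma}

\begin{proof}
Inequality \eqref{poly} follows by triangulating $F$. The set function $\Pl_u$ is increasing, superadditive and inner regular. By the De Giorgi--Letta criterion, it remains to prove subadditivity.

Cutting $\Delta$ into $l^2$ translates of $\pm\Delta/l$ gives $p_\Delta(W)\le\max_\pm p_{\pm\Delta/l}(W)$. If $W\Subset U\cup U'$ and $l$ is large, every translate of $\pm\Delta/l$ contained in $W$ lies in $U$ or in $U'$. Hence $p_\Delta(W)\le\Pl_u(W\cap U)+\Pl_u(W\cap U')$. Summing over disjoint sets $W$ concludes the proof.
\end{proof}

\subsection{The optimal lifting Cartesian current}
We call $\{u_k\}\subset C^1(\Omega,\R^2)$ \emph{admissible} if it converges strictly to $u$ and has bounded area. Passing to a subsequence, we always assume that
$$f(\nabla u_k)\Le^n\wc\mu,\qquad(\mathrm{Id},u_k)_\#\bigl((1,\nabla u_k,Ju_k)\Le^n\bigr)\wc m=(m_0,m_1,m_2).$$
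The measure $m$ lists the components of the limit $T_u$ of the graphs, and $\gm_u=\pr|m|$. By the Federer--Fleming theorem, $T_u$ is i.m.\ rectifiable. Thus $|m|\ll\Ha^n\res M$ for a countably $n$-rectifiable set $M$. The polar $(\vec m_0,\vec m_1,\vec m_2)$ of $m$ represents a simple $n$-vector, so it satisfies the Pl\"ucker relations
\begin{equation}\label{pluck}
\vec m_0\,\vec m_2=J\vec m_1,\qquad\vec m_1^{\,j}\wedge\vec m_2=0\quad(j=1,2),\qquad\vec m_2\wedge\vec m_2=0 .
\end{equation}

The current $T_u$ does not depend on the sequence \cite{Mu}. In fact, let $e,e'$ be orthonormal, let $Q$ be the centered unit square with sides $e,e'$, and let $\gamma_{z,\rho}$ be the loop of $u$ over $z+\rho\,\partial Q$. We shall prove in \eqref{wind} an identity which gives, for $\psi\in C_c(\Omega\times\R^2)$,
\begin{equation}\label{m2}
\int\psi\,dm_2(e,e')=\lim_{\rho\to0}\frac1{\rho^2}\iint\psi(z,y)\ind(\gamma_{z,\rho},y)\,dy\,dz .
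\end{equation}

\subsection{Singular measures}
We use Alberti's theorem \cite{Al}: the polar of $D^su$ has rank one $|D^su|$-a.e. We also need the decomposability bundle $V(x)$ of a finite measure $\mu$, a Borel field of linear subspaces of $\R^n$ introduced in \cite{AM}. For $|e|=1$ and $0<\alpha<\pi/2$, let $C(e,\alpha):=\{v:v\cdot e\ge|v|\cos\alpha\}$.

\begin{theorem}[\cite{AM,ADHR}]\label{Tcited}
{\rm(a)} If $\Ha^{n-1}(N)=0$, then $\dim V(x)\le n-2$ for $\mu$-a.e.\ $x\in N$.

{\rm(b)} The set $\{x:V(x)\cap C(e,\alpha)=\{0\}\}$ is covered, up to a $\mu$-null set, by countably many compact sets $K$ with the following property. For every $\e>0$ there is $\zeta\in C^\infty(\R^n)$ such that
$$0\le\zeta\le\e,\quad0\le\partial_e\zeta\le1,\quad\partial_e\zeta=1\text{ on }K,\quad|\nabla\zeta-(\partial_e\zeta)e|\le\cot\alpha .$$
\end{theorem}

Part (b) is \cite[Lemmas 7.5 and 4.12]{AM}. For (a), every bounded Borel section of $V$ is the $\mu$-density of a divergence-free measure \cite[Theorems 6.3 and 6.4]{AM}. By \cite[Theorem 1.3]{ADHR}, the polar of a matrix-valued measure with divergence-free rows has rank at most $n-2$ almost everywhere on an $\Ha^{n-1}$-null set.

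\section{Examples}\label{S2}

\subsection{Circle-valued maps without jumps}
We deduce Corollary~\ref{Ccircle} from Theorem~\ref{Tmain}. Let $u\in BV(\Omega,\mathbb S^1)$ with $D^Ju=0$. The distributional $2$-form
$$\Jac u:=\tfrac12\,d(u^1Du^2-u^2Du^1)$$
is identified with $\pi\,\mathbb P(u)$ by Hodge duality, up to sign.

Let $F$ lie in the plane oriented by an orthonormal pair $e,e'$. For a.e.\ $z$, the loop of $u$ over $z+\partial F$ stays in $\mathbb S^1$ and has a degree $d(z)$. Its winding number is $d(z)1_{D^2}$ and its Plateau area is $\pi|d(z)|$. By Stokes' theorem, in the sense of distributions,
$$\pi\,d=\int_F\Jac u(e,e')(\cdot+q)\,d\Ha^2(q).$$
Hence $\Pl_u\le|\Jac u|$ if $\Jac u$ is a measure. Conversely, if $\Pl_u(\Omega)<\infty$, shrinking $F$ in \eqref{poly} gives $|\Jac u(e,e')|\le\Pl_u$. So $\Pl_u$ is finite if and only if $\mathbf M(\mathbb P(u))$ is.

In that case \eqref{m2} gives $m_2=\pi^{-1}\Jac u\otimes(\Le^2\res D^2)$. Thus $\pm\mathbb P(u)$ is the slice of $T_u$ at a.e.\ $y\in D^2$, and is i.m.\ rectifiable. Since $(m_0,m_1)$ is concentrated on $\Omega\times\mathbb S^1$,
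$$\gm_u=\sqrt{1+|\nabla u|^2}\,\Le^n+|D^Cu|+|\Jac u|\ \ge\ \Pl_u ,$$
and Corollary~\ref{Ccircle} follows.

\subsection{A diffuse energy gap}\label{Sdiffuse}
The classical ``double eight'' map (see \cite{Pa,MS}) has an energy gap at one point which $T_u$ does not detect. We spread such a gap over a Cantor set. Here $\Omega=B^2$.

For a dyadic interval $L\subset[0,1]$, let $a_L$ be the loop that starts at the origin, follows the horizontal axis to $L\times[0,1]$, runs once around this rectangle, and returns. Let $b$ be the boundary of $[-1,0]\times[0,1]$, and $\gamma_L:=a_Lba_L^{-1}b^{-1}$. Then $\ind(\gamma_L,\cdot)=0$ and $P(\gamma_L)=2|L|$. Indeed, contracting the two copies of $a_L$ costs $2|L|$. Conversely, a filling cannot miss both a point of the rectangle and a point of the square, and it covers a.e.\ point an even number of times.

If $L',L''$ are the halves of $L$, then $a_L$ is homotopic to a product of $a_{L'}$ and $a_{L''}$ within a finite graph. So $\gamma_L$ is there a product of conjugates of $\gamma_{L'}$ and $\gamma_{L''}$. We obtain a Lipschitz map $w_L$ from a disk with two round holes into this graph, with boundary values $\gamma_L,\gamma_{L'},\gamma_{L''}$. For $|L|=2^{-j}$, fix also a filling $v_L$ of $\gamma_L$ with $\int|Jv_L|\le2|L|+4^{-j}$.

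Build nested disks $D_L$ of radii $r_j$, starting from $B^2$. On $D_L$ place a rescaled copy of $w_L$, center $D_{L'}$ and $D_{L''}$ in its holes, and extend $0$-homogeneously to the two remaining annuli. This defines $u$ outside a Cantor set. Let $u_j$ be obtained from $u$ by placing rescaled copies of the $v_L$ in the disks of generation $j$. If $r_j\to0$ fast enough, then $u_j\to u$ in $W^{1,1}$.

Let $\varsigma$ be the measure on the Cantor set with $\varsigma(D_L)=|L|$. We have $|Ju_j|\Le^2\wc2\varsigma$, whereas $m_2=0$ because all winding numbers vanish. For any admissible sequence, Lemma~\ref{Llines} shows that $\mu$ gives mass at least $2|L|$ to a square surrounding $D_L$ inside its annulus. Hence $\mu\ge2\varsigma$, and
$$\gm_u=\sqrt{1+|\nabla u|^2}\,\Le^2,\qquad\Ab(u,\cdot)=\gm_u+2\varsigma .$$
The measure $\varsigma$ has no atoms. So the term $\Pl_u\res N$ in Theorem~\ref{Tmain} cannot be replaced by an integral over an $(n-2)$-rectifiable set.

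\section{The explicit formula}\label{S3}

\subsection{Energy lower bound}
\begin{proposition}\label{Plow}
For every admissible sequence, $\mu\ge\gm_u\vee\Pl_u$. Hence $\Ab(u,\Omega)<\infty$ implies $\Pl_u(\Omega)<\infty$ and $\Ab(u,\Omega)\ge(\gm_u\vee\Pl_u)(\Omega)$.
\end{proposition}

\begin{proof}
Lower semicontinuity gives $\mu\ge\gm_u$. Let $K$ be compact with $K+\Delta\subset U$. By Lemma~\ref{Llines} and Fatou's lemma,
$$\int_KP(u,z+\Delta)\,dz\le\liminf_k\int_K\int_{z+\Delta}|Ju_k|\,d\Ha^2\,dz\le|\Delta|\,\mu(K+\Delta).$$
Thus $p_\Delta(U)\le\mu(U)$, and so $\Pl_u\le\mu$.
\end{proof}

\subsection{The approximation theorem}
From now on we assume $\Pl_u(\Omega)<\infty$. A \emph{chart} $c$ consists of an orthonormal frame $e_1,\dots,e_n$, a point $x_0$, and a map $G:\R^2\to\R^{2\times n}$. The map $G$ is either constant or of the form
$$G(y)=\xi^\perp\otimes a(\xi\cdot y),\qquad|\xi|=1,\quad\xi^\perp=(-\xi^2,\xi^1),\quad a\in C^\infty_c(\R,\R^n).$$
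The \emph{shear} $\Phi_x(y):=y+G(y)(x-x_0)$ preserves area and satisfies $G\circ\Phi_x=G$. Its inverse is $y-G(y)(x-x_0)$. Put $\kappa(x):=\Lip(G)|x-x_0|$.

If $v(x)=\Phi_x(w(x))$, write $G=G(v)=G(w)$ and $L=\nabla_y\Phi_x(w)$. Then $\det L=1$, $\|L^{\pm1}\|\le1+\kappa$, and
\begin{equation}\label{chain}
\begin{aligned}
\nabla v&=L\nabla w+G,&\qquad Jv&=Jw+\nabla w\times G+JG,\\
\nabla w&=L^{-1}(\nabla v-G),&Jw&=Jv-\nabla v\times G+JG .
\end{aligned}
\end{equation}
For $\Lambda\ge1$ set $b:=\sqrt{1+|G|^2}+\Lambda$ and $b_0:=\sup f(G)+\Lambda\sup|G|$. The triangle inequality gives
\begin{equation}\label{point}
f(\nabla v)+\Lambda|\nabla v|\le b_0+(1+\kappa)\,b(w)\,|\nabla w|+|Jw| .
\end{equation}

Given $i<j$, let $Q$ be the centered unit square with sides $e_i,e_j$. Let $\gamma^c_{z,h}$ be the loop described by $\Phi_x^{-1}(y)$ as $(x,y)$ runs over the completed graph of $u$ over $z+h\,\partial Q$. The fixed shear $\Phi_z^{-1}$ preserves $P$. Therefore \eqref{cont} gives
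\begin{equation}\label{shearP}
|P(\gamma^c_{z,h})-P(\gamma_{z,h})|\le C_c\,h\,\bigl(h+\ell(\gamma_{z,h})\bigr).
\end{equation}
By \eqref{poly}, the measures $h^{-2}P(\gamma^c_{z,h})\,dz$ thus have bounded mass.

We fix a countable family of charts by letting the frame, $x_0$, the constant matrix, $\xi$ and $a$ range independently over countable dense sets. For $a$ we use the $L^1$-norm, and we include $G=0$. We also fix a sequence $h\to0$ along which, for all these charts,
$$h^{-2}P(\gamma^c_{z,h})\,dz\wc\nu_{c,ij}.$$
By \eqref{poly},
\begin{equation}\label{nuP}
\nu_{c,ij}\le\Pl_u\qquad\text{if }G=0 .
\end{equation}
The \emph{cost} of the chart $c$ is the measure
$$\beta_c:=b_0\,\Le^n+(1+\kappa)^2\sum_i\pr\bigl(b\,|(m_1-Gm_0)e_i|\bigr)+\sum_{i<j}\nu_{c,ij}.$$
Let $\beta^\Lambda$ be the greatest lower bound of the measures $\beta_c$. Its density with respect to a dominating measure is the infimum of their densities.

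\begin{theorem}\label{Tappr}
For every open set $U\Subset\Omega$ there are Lipschitz maps $v_k\to u$ in $L^1(U,\R^2)$ such that
$$\limsup_k\Bigl(\A(v_k,U)+\Lambda\int_U|\nabla v_k|\,dx\Bigr)\le\beta^\Lambda(\overline U).$$
\end{theorem}

Suppose that a Radon measure $\lambda$ satisfies $\beta^\Lambda\le\lambda+\Lambda|Du|$ for every $\Lambda$, and that $|Du|(\partial U)=0$. Since $\liminf_k\int_U|\nabla v_k|\ge|Du|(U)$, we obtain
$$\limsup_k\A(v_k,U)\le\lambda(\overline U),\qquad\limsup_k\int_U|\nabla v_k|\le|Du|(U)+\lambda(\overline U)/\Lambda .$$
A diagonal argument as $\Lambda\to\infty$ then gives
\begin{equation}\label{upper}
\Ab(u,U)\le\lambda(\overline U).
\end{equation}

\subsection{Reduction to winding numbers}
The next result identifies the Plateau terms outside a small set.

\begin{theorem}\label{Twind}
Assume that there is an admissible sequence on $\Omega$. Then there is a Borel set $N\supset N_u$ with $\Ha^{n-1}(N)=0$ such that:
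\begin{enumerate}
\item[\rm(i)] on $\Omega\setminus N$ we have $\nu_{c,ij}\le\pr\bigl|(m_2-m_1\times G+JG\,m_0)(e_i,e_j)\bigr|$ for every chart;
\item[\rm(ii)] over $\Omega\setminus N$, the measure $m$ is concentrated on $\{(x,y):y\in S_x\}$;
\item[\rm(iii)] over $J_u\setminus N$ we have $|m|\ll|m_1|$.
\end{enumerate}
\end{theorem}

\subsection{Energy on null sets}
On the remaining set, a suitable frame has only one active plane.

\begin{theorem}\label{Tnull}
Assume that there is an admissible sequence on $\Omega$, and let $\Ha^{n-1}(N)=0$. Then for $\mu$-a.e.\ $x\in N$
$$\inf_{c\,:\,G=0}\ \sum_{i<j}\frac{d\nu_{c,ij}}{d\mu}(x)\le\frac{d\Pl_u}{d\mu}(x).$$
\end{theorem}

\subsection{Approximation up to the boundary}
No regularity of $\partial\Omega$ is needed, thanks to the following result.

\begin{theorem}\label{Texh}
Let $\lambda\ge\Pl_u$ be a finite measure on $\Omega$ such that $\Ab(u,U)=\lambda(U)$ for all open sets $U\Subset\Omega$ with $\lambda(\partial U)=0$. Then $\Ab(u,\Omega)\le\lambda(\Omega)$.
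\end{theorem}

\subsection{Proof of the Main Result}
\begin{proof}[Proof of Theorem~\ref{Tmain}]
By Proposition~\ref{Plow}, we may assume $\Pl_u(\Omega)<\infty$.

\smallskip\noindent{\em Step 1: local finiteness.} Let $\sigma:=\Le^n+|Du|+\Pl_u$. We claim that
\begin{equation}\label{crude}
\beta^\Lambda\le C(n)\,\sigma+\Lambda|Du| .
\end{equation}
For the singular part of $\sigma$ we use charts with $G=0$. By Alberti's theorem, at a.e.\ point we can choose the frame so that the density of $\sum_i|D_{e_i}u|$ is arbitrarily close to that of $|Du|$. Then \eqref{nuP} gives the claim.

For the absolutely continuous part, let $G$ be constant. The homotopy $\gamma^c_{z,h}+tG(x-z)$, $0\le t\le1$, ends at a translate of $\gamma_{z,h}$. Its area is at most $|G|h\,\ell(\gamma^c_{z,h})+|JG|h^2$. Hence
$$\nu_{c,ij}\le\Pl_u+C|G|\,|Du-G\Le^n|+|JG|\,\Le^n .$$
Letting $G\to\nabla u(x)$, we see that at a.e.\ $x$ the Lebesgue density of $\beta^\Lambda$ is at most
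$$f(\nabla u)+\Lambda|\nabla u|+C\,\frac{d\Pl_u}{d\Le^n}+C|J\nabla u| .$$
At a.e.\ $x$, the maps $(u(x+r\,\cdot)-u(x))/r$ converge strictly on $B^n$ to the linear map $\nabla u(x)$. Their Plateau measures have mass $r^{-n}\Pl_u(B_r(x))$. Apply \eqref{poly} to them, with small coordinate squares, and use Lemma~\ref{Llines} and Fatou's lemma. This gives $|J\nabla u|\le C\,d\Pl_u/d\Le^n$, and \eqref{crude} follows.

By \eqref{upper}, we have $\Ab(u,U)\le C\sigma(\Omega)$ whenever $U\Subset\Omega$ and $|Du|(\partial U)=0$. Each such set therefore carries an admissible sequence. In particular $m$ and $\gm_u$ are defined locally, hence on all of $\Omega$.

\smallskip\noindent{\em Step 2: the sharp bound.} We work in one of these sets, with an admissible sequence, and take $N$ from Theorem~\ref{Twind}. We claim that
\begin{equation}\label{sharp}
\beta^\Lambda\le\lambda+\Lambda|Du|,\qquad\lambda:=\gm_u\res(\Omega\setminus N)+\Pl_u\res N .
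\end{equation}
On $N$ this follows from Theorem~\ref{Tnull}, because $m_0$ and $m_1$ vanish over $N$.

Outside $N$, disintegrate $m=\int m^x\,d\mu(x)$. The $\mu$-densities of $\gm_u$ and $|Du|$ are $|m^x|(\R^2)$ and $|m_1^x|(\R^2)$. Use Theorem~\ref{Twind}(i) and let $x_0\to x$. For $\mu$-a.e.\ $x\notin N$, the density of $\beta^\Lambda$ is then at most
\begin{multline}\label{dens}
b_0\,m^x_0(\R^2)+\sum_i\int b\,d|(m^x_1-Gm^x_0)e_i|\\
+\sum_{i<j}\bigl|(m^x_2-m^x_1\times G+JG\,m^x_0)(e_i,e_j)\bigr|(\R^2).
\end{multline}
This holds for all frames and all $G$ in our countable family, and we may pass to limits in these parameters. We must make \eqref{dens} close to $|m^x|(\R^2)+\Lambda|m^x_1|(\R^2)$.

If $x\notin J_u$, then $m^x$ is a Dirac mass by Theorem~\ref{Twind}(ii). By \eqref{pluck}, its weight has one of three forms, with $t\ge0$.
\begin{itemize}
\item The weight is $t(1,H,JH)$. With $G=H$, \eqref{dens} equals $t(f(H)+\Lambda|H|)$.
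\item The weight is $t(0,\xi\otimes\gn,\gn\wedge a)$, with $|\xi|=|\gn|=1$ and $a\perp\gn$. Take $e_1=\gn$ and the constant matrix $G=\xi^\perp\otimes a$. Since $(\xi\otimes\gn)\times G=\gn\wedge a$, \eqref{dens} equals $t(\sqrt{1+|a|^2}+\Lambda)$.
\item The weight is $t(0,0,e_1\wedge e_2)$ in some frame. With $G=0$, \eqref{dens} equals $t$.
\end{itemize}
In each case we obtain the required value.

If $x\in J_u$, then \eqref{m1}, \eqref{pluck} and Theorem~\ref{Twind}(iii) give
$$m^x=t\,\bigl(0,\ \xi\otimes\gn,\ \gn\wedge a_*(\xi\cdot y)\bigr)\,\Ha^1\res S_x .$$
Here $\xi$ is the direction of $S_x$, $\gn$ is the normal to $J_u$, and $a_*\perp\gn$ is integrable. Take $e_1=\gn$ and $G=\xi^\perp\otimes a(\xi\cdot y)$, with $a\to a_*$ in $L^1$. Then \eqref{dens} tends to
$$t\int_{S_x}\bigl(\sqrt{1+|a_*|^2}+\Lambda\bigr)\,d\Ha^1,$$
again the required value. This proves \eqref{sharp}.

\smallskip\noindent{\em Step 3: conclusion.} Clearly $\lambda\le\gm_u\vee\Pl_u$. By \eqref{upper} and Proposition~\ref{Plow}, on relatively compact open sets with negligible boundary,
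$$(\gm_u\vee\Pl_u)(U)\le\Ab(u,U)\le\lambda(U).$$
So $\lambda=\gm_u\vee\Pl_u$ locally. Exhausting $\Omega$ and taking the union of the sets $N$, we get this identity on $\Omega$. The measure $\lambda$ is finite by Step~1. Theorem~\ref{Texh} and Proposition~\ref{Plow}, applied to any open subset of $\Omega$, complete the proof.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{Cloc}]
Let $\Omega_0$ be the union of the open sets on which $\Pl_u$ is finite. Put $\lambda(E):=(\gm_u\vee\Pl_u)(E)$ if $E\subset\Omega_0$, and $\lambda(E):=\infty$ otherwise. This is a Borel measure. If $\Pl_u(U)<\infty$, then $\Ab(u,U)=\lambda(U)$ by Theorem~\ref{Tmain} on $U$. Otherwise both sides are infinite.
\end{proof}

\section{Proofs}\label{S4}

\subsection{Extension from a skeleton}
In this section a \emph{complex} is a finite family of convex polytopes, the cells, with disjoint relative interiors, such that the boundary of each cell is a union of cells. Derivatives on a cell are tangential.

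\begin{lemma}\label{Lext}
Consider a complex whose cells have diameter at most $C_0h$ and contain at most $C_0$ cells each. Let $g$ be Lipschitz on a subcomplex $\mathcal S$ containing all edges, and let $\e>0$. Then $g$ has a Lipschitz extension $v$ with the following properties.

Each cell $E\notin\mathcal S$ is mapped into the convex hull of $v(\partial E)$. Each $2$-cell $F\notin\mathcal S$ satisfies $\int_F|Jv|\le P(g|_{\partial F})+\e$. Each $n$-cell $Z$ satisfies
\begin{align*}
\int_Z|v|&\le C\sum_Eh^{n-\dim E}\int_E|g|+\e,\\
\int_Z(|\nabla v|+|Jv|)&\le C\sum_Eh^{n-\dim E}\int_E(|\nabla g|+|Jg|)+Ch^{n-2}\sum_FP(g|_{\partial F})+\e .
\end{align*}
Here $E\subset Z$ runs over the cells of $\mathcal S$ of positive dimension, $F\subset Z$ runs over the $2$-cells not in $\mathcal S$, and $C=C(n,C_0)$.
\end{lemma}

\begin{proof}
We extend to the cells $E\notin\mathcal S$ by induction on $d=\dim E\ge2$. Fix a Lipschitz extension of $v|_{\partial E}$, almost optimal for the Plateau problem if $d=2$. Project it onto the convex hull of $v(\partial E)$, which does not increase its Jacobian. Place a rescaled copy of it in a homothetic copy $E_t$ of $E$, with ratio $t$ and center in the relative interior. On $E\setminus E_t$ use the $0$-homogeneous extension.

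As $t\to0$, the integrals of $|v|$ and $|\nabla v|$ over $E_t$ tend to zero. So does that of $|Jv|$ if $d\ge3$, while for $d=2$ it does not depend on $t$.

On $E\setminus E_t$, the level sets of $v^1$, $v^2$ and $v$ lie in the cones over the corresponding level sets in $\partial E$. By the coarea formula, the integrals of $|\nabla v|$ and $|Jv|$ there are at most $Ch$ times those over $\partial E$. The same bound holds for $|v|$, and $Jv=0$ there if $d=2$. Iterating these estimates proves the lemma.
\end{proof}

No lower bound on the size or thickness of the cells was used. This will allow us to join grids with different orientations.

\subsection{The approximation theorem}
\begin{proof}[Proof of Theorem~\ref{Tappr}]
{\em Step 1: choice of the charts.} Up to an arbitrarily small error, $\beta^\Lambda(\overline U)$ equals $\sum_c\beta_c(E_c)$ for a finite Borel partition $\{E_c\}$ of a neighborhood of $\overline U$. Approximate the $E_c$ by disjoint compact subsets, and take a fine grid whose hyperplanes are negligible for all $\beta_c$. We find closed cubes $R_1,\dots,R_p\subset\Omega$ of this grid, whose union contains $\overline U$ in its interior, and charts $c_l$ such that $\sum_l\beta_{c_l}(R_l)$ exceeds $\beta^\Lambda(\overline U)$ by as little as we wish.

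It is therefore enough to show, for each $M>0$, that
\begin{equation}\label{goal}
\inf_{v\in\Lip}\Bigl\{\A(v,U)+\Lambda\int_U|\nabla v|+M\int_U|v-u|\Bigr\}\le\sum_l\beta_{c_l}(R_l).
\end{equation}
The constants below may depend on the cubes, the charts, $\Lambda$ and $M$.

\smallskip\noindent{\em Step 2: the complex.} Let $\mathcal G_l$ be the cubical grid of mesh $h$ in the frame of $c_l$. Call two points of $\bigcup R_l$ equivalent if they lie in the same open face of the grid of the $R_l$ and, for each $R_l$ containing them, in the same open face of $\mathcal G_l$. The closures of the classes form a complex as in Lemma~\ref{Lext}, with $C_0=C_0(n)$.

We call \emph{regular} the cubes of $\mathcal G_l$ contained in the interior of $R_l$. They and their faces are cells of the complex. The other $n$-cells number at most $Ch^{1-n}$.

Translate the whole complex by $z\in B_s(0)$, with $s$ small. Neither $u$ nor the shears are translated. Let $g=u_k$ be a mollification of $u$. We define $v$ first on the regular cubes and then on the rest.

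\smallskip\noindent{\em Step 3: regular cubes.} Consider those of $R_l$, with the shear of $c_l$. Extend $\Phi_x^{-1}(g(x))$ from their edges to a map $W$ by Lemma~\ref{Lext}.

Let $\theta:[0,h]\to[0,h]$ equal $0$ on $[0,(1-\e)h/2]$, equal $h$ on $[(1+\e)h/2,h]$, and be affine in between. Applying $\theta$ to each coordinate of each cube defines a Lipschitz map $\Theta$ that preserves all faces. Put
$$w:=W\circ\Theta,\qquad v(x):=\Phi_x(w(x)).$$

A $d$-dimensional face splits into boxes according to which coordinates lie in the middle interval. On a box with $r$ such coordinates, $w$ depends only on these, and is a rescaled copy of $W$ on an $r$-face $E$. The box contributes
\begin{equation}\label{box}
\Bigl(\frac{(1-\e)h}2\Bigr)^{d-r}\e^{r-1}\int_E|\nabla W|\qquad\text{and}\qquad\Bigl(\frac{(1-\e)h}2\Bigr)^{d-r}\e^{r-2}\int_E|JW|
\end{equation}
to $\int|\nabla w|$ and to $\int|Jw|$, respectively. As $\e\to0$, only $r=1$ survives in the first expression and only $r=2$ in the second.

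An edge belongs to at most $2^{n-1}$ cubes, and a $2$-face to at most $2^{n-2}$. We use \eqref{point}, the bound $\kappa\le\kappa\circ\Theta+Ch$, and \eqref{chain} on the edges. Up to an arbitrarily small error, the integral of $f(\nabla v)+\Lambda|\nabla v|$ over the regular cubes of $R_l$ is at most
\begin{multline}\label{reg}
b_0|R_l|+(1+Ch)\,h^{n-1}\sum_i\sum_{E\parallel e_i}\int_E(1+\kappa)^2\,b(g)\,|\partial_{e_i}g-G(g)e_i|\\
+h^{n-2}\sum_FP\bigl(\Phi_x^{-1}(g)|_{\partial F}\bigr).
\end{multline}
The sums run over the edges $E$ and the $2$-faces $F$ of these cubes.

\smallskip\noindent{\em Step 4: the other cells.} Put $v=g$ on the remaining edges, and extend by Lemma~\ref{Lext}. On an edge of a regular cube,
$$v=g\circ\Theta+G(g\circ\Theta)(x-\Theta(x)).$$
This is within $Ch$ of a reparametrization of $g$, and has length at most $C(h+\int_E|\nabla g|)$. By \eqref{cont}, on any $2$-cell $F$ the Plateau areas of $v$ and $g$ differ by at most $Ch(h+\int_{\partial F}|\nabla g|)$.

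On the faces of the regular cubes we estimate $v$ by \eqref{box}, \eqref{point} and \eqref{shearP}. Lemma~\ref{Lext} then shows that a non-regular $n$-cell $Z$ costs at most
\begin{equation}\label{irr}
C\Bigl(h^n+h^{n-1}\sum_{E\subset Z}\int_E|\nabla g|+h^{n-2}\sum_{F\subset Z}P(g|_{\partial F})\Bigr),
\end{equation}
with sums over its edges and $2$-cells.

Finally, $v=g$ at the vertices. The convex hull property bounds the oscillation of $v$ on any $n$-cell $Z$. If $q$ is a vertex of $Z$, this gives
\begin{equation}\label{L1}
\int_Z|v-u|\le Ch^n\Bigl(h+\sum_{E\subset Z}\int_E|\nabla g|\Bigr)+\int_Z|u-g(q)| .
\end{equation}

\smallskip\noindent{\em Step 5: averaging.} For every $z$ and $k$, the infimum in \eqref{goal} is bounded by the sum of the terms \eqref{reg}, \eqref{irr} and $M$ times \eqref{L1}. Let $k\to\infty$ along a subsequence. By Lemma~\ref{Llines}, the Plateau terms converge for a.e.\ $z$ to those of $u$. Integrate in $z$ against an even mollifier $\eta_s$ supported in $B_s(0)$, and apply Fatou's lemma to the other terms.

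In the limit, the mean of $\int_E|\nabla g|$ over the translates of an edge is at most $\|\eta_s\|_\infty|Du|(\Omega)\,Ch$. By \eqref{poly}, the mean Plateau area of a $2$-cell is at most $\|\eta_s\|_\infty\Pl_u(\Omega)\,Ch^2$. So each term \eqref{irr} has mean at most $C_sh^n$. The translation estimate for $BV$ maps shows that each term \eqref{L1} has mean at most $C_sh^{n+1}$. Together, all these terms contribute at most $C_sh$.

In \eqref{reg}, Reshetnyak's theorem shows that the edge integrands converge as measures to $(1+\kappa)^2\pr(b\,|(m_1-Gm_0)e_i|)$. After averaging, the two sums in \eqref{reg} become Riemann sums on $R_l$. Their integrands are the convolutions with $\eta_s$ of these measures and of $h^{-2}P(\gamma^{c_l}_{z,h})\,dz$, and are equi-Lipschitz in $h$.

Letting $h\to0$ along our sequence, we bound the infimum in \eqref{goal} by $\sum_l\int_{R_l}\eta_s*\beta_{c_l}\,dx$. Since the $R_l$ are closed, letting $s\to0$ gives \eqref{goal}.
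\end{proof}

\subsection{Reduction to winding numbers}
Let $\hull(\gamma)$ be the infimum of the areas of the simply connected open sets containing the loop $\gamma$. It is upper semicontinuous under uniform convergence.

\begin{lemma}\label{Lwords}
Let a square $F$ be divided into congruent squares $F'$, and let $g$ be Lipschitz on the union of their boundaries. Put $\gamma=g|_{\partial F}$ and $\gamma'=g|_{\partial F'}$. Then for every $\delta>0$
$$P(\gamma)\le C\delta\,\ell(\gamma)+\sum_{F'}\Bigl(I(\gamma')+P(\gamma')\min\{1,\delta^{-2}\hull(\gamma')\}\Bigr).$$
\end{lemma}

\begin{proof}
Let $Y$ consist of independent uniformly distributed points, one in each square of the grid of mesh $\delta$ in $\R^2$. Almost surely the loops avoid $Y$. Write the class of a loop in $\pi_1(\R^2\setminus Y)$ as a product of conjugates of small circles around points of $Y$, with either orientation. Let $\|\gamma\|_Y$ be the least possible number of factors. Since $\gamma$ is a product of conjugates of the $\gamma'$,
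$$\|\gamma\|_Y\le\sum_{F'}\|\gamma'\|_Y .$$

In each square, push $\gamma$ radially from the point $y\in Y$ to the boundary. This sweeps an area at most $\delta^2\int|\dot\gamma|/|\gamma-y|$, the integral being over the part of $\gamma$ in that square. The expected total is at most $C\delta\,\ell(\gamma)$. Within the $1$-skeleton, hence at no cost, the resulting loop is homotopic to a product of $\|\gamma\|_Y$ conjugates of boundaries of squares. Therefore
$$P(\gamma)\le C\delta\,\ell(\gamma)+\delta^2\,\mathbb E\|\gamma\|_Y .$$

Let $w$ be a Lipschitz filling of $\gamma'$, and $k(y)$ the number of preimages of $y$. Almost surely each $y\in Y$ has finitely many preimages, at which $w$ is differentiable with nonzero Jacobian. Removing small disks around them shows that $\|\gamma'\|_Y\le\sum_{y\in Y}k(y)$. By the area formula, $\delta^2\,\mathbb E\|\gamma'\|_Y\le P(\gamma')$.

Now let $O$ be a simply connected open set containing $\gamma'$. If $O$ contains at most one point of $Y$, then $\|\gamma'\|_Y\le\sum_y|\ind(\gamma',y)|$. Otherwise, for each $y\in Y$ there is a different point of $Y$ in $O$. In both cases
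$$\|\gamma'\|_Y\le\sum_{y\in Y}|\ind(\gamma',y)|+\sum_{y\ne y'\in Y}k(y)\,1_O(y').$$
By independence, $\delta^2\,\mathbb E\|\gamma'\|_Y\le I(\gamma')+\delta^{-2}|O|\int|Jw|$. Taking the infimum over $w$ and $O$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Twind}]
Fix a chart and $i<j$, with the corresponding square $Q$. Put $w_k:=\Phi_x^{-1}(u_k)$, so that $|Jw_k|\le Cf(\nabla u_k)$ by \eqref{chain}. Let
$$\phi^k_\rho(z):=P(w_k,z+\rho Q),\qquad\phi_\rho(z):=P(\gamma^c_{z,\rho}).$$
By Lemma~\ref{Llines}, $\phi^k_\rho\to\phi_\rho$ a.e.\ along a subsequence.

\smallskip\noindent{\em Step 1: higher integrability.} Translating the loop is a homotopy. Hence
$$\phi^k_\rho(z)\le\int_{z+\rho Q}|Jw_k|\,d\Ha^2,\qquad|\nabla\phi^k_\rho(z)|\le\int_{z+\rho\partial Q}|Jw_k|\,d\Ha^1 .$$
By the Sobolev inequality on a ball, $\phi^k_\rho$ is locally bounded in $L^{n/(n-1)}$ as $k\to\infty$, and
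$$\|\phi_\rho\|_{L^{n/(n-1)}(B_\rho(x))}\le C\rho\,\mu(\overline{B_{2\rho}(x)}).$$
For measurable $\omega_\rho:\Omega\to[0,1]$, H\"older's inequality gives
$$\rho^{-2}\int_{B_\rho(x)}\phi_\rho\,\omega_\rho\le C\,\mu(\overline{B_{2\rho}(x)})\Bigl(\rho^{-n}\int_{B_\rho(x)}\omega_\rho\Bigr)^{1/n}.$$
Suppose that $\rho^{-n}\int_{B_{3\rho}(x)}\omega_\rho\to0$ for every $x$ in a Borel set $E$. Integrate the last inequality over the centers, and use Fubini's theorem and dominated convergence. For $0\le\vf\in C_c(\Omega)$ we get
\begin{equation}\label{weight}
\limsup_{\rho\to0}\rho^{-2}\int\vf\,\phi_\rho\,\omega_\rho\,dz\le C\int_{\Omega\setminus E}\vf\,d\mu ,
\end{equation}
with $C$ independent of $\omega_\rho$.

\smallskip\noindent{\em Step 2: winding numbers.} For $\psi\in C_c(\Omega\times\R^2)$ and $\rho$ small, the degree formula gives
\begin{multline*}
\iint\psi(z,y)\ind(w_k|_{z+\rho\partial Q},y)\,dy\,dz\\
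=\int_{\rho Q}\int\psi(x-q,w_k(x))\,Jw_k(e_i,e_j)\,dx\,d\Ha^2(q).
\end{multline*}
On the left, the inner integral converges for a.e.\ $z$ by Lemma~\ref{Llines} and \eqref{cont}. It is bounded by $\|\psi\|_\infty\phi^k_\rho$, so it is equi-integrable by Step~1. On the right we use \eqref{chain}. With $m^c:=(m_2-m_1\times G+JG\,m_0)(e_i,e_j)$, we obtain
\begin{equation}\label{wind}
\iint\psi(z,y)\ind(\gamma^c_{z,\rho},y)\,dy\,dz=\int_{\rho Q}\int\psi\bigl(x-q,\Phi_x^{-1}(y)\bigr)\,dm^c(x,y)\,d\Ha^2(q).
\end{equation}
For $G=0$, and any frame, this proves \eqref{m2}. Taking the supremum over $|\psi(z,y)|\le\vf(z)$ gives
\begin{equation}\label{Ibound}
\limsup_{\rho\to0}\rho^{-2}\int\vf(z)\,I(\gamma^c_{z,\rho})\,dz\le\int\vf\,d\,\pr|m^c| .
\end{equation}

\smallskip\noindent{\em Step 3: proof of} (i). Fix $h,\delta>0$, and let
$$\omega_\rho(z):=\min\{1,\delta^{-2}\hull(\gamma^c_{z,\rho})\}.$$
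Let $x\notin N_u$. By \eqref{near}, for most $z\in B_{3\rho}(x)$ the loop $\gamma^c_{z,\rho}$ lies in the image under $\Phi_x^{-1}$ of a thin convex neighborhood of $S_x$. This image is simply connected and has small area. So \eqref{weight} holds with $E=\Omega\setminus N_u$.

Divide $z+hQ$ into squares of side $\rho=h/l$, and apply Lemma~\ref{Lwords} to the sheared completed curves over their edges. Multiply by $h^{-2}\vf(z)$ and integrate. The averages of the $l^2$ translates of $\vf$ converge uniformly, as $l\to\infty$, to
$$\vf_h(x):=\int_Q\vf(x-hq)\,d\Ha^2(q).$$
By \eqref{weight} and \eqref{Ibound},
$$h^{-2}\int\vf\,\phi_h\,dz\le C_{h,\vf}\,\delta+\int\vf_h\,d\bigl(\pr|m^c|+C\mu\res N_u\bigr).$$
Let $\delta\to0$ and then $h\to0$. We get $\nu_{c,ij}\le\pr|m^c|+C\mu\res N_u$, which proves (i).

\smallskip\noindent{\em Step 4: proof of} (ii). For $m_0$ and $m_1$ this holds by definition. Take $G=0$ and an open disk $B\subset\R^2$, and let
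$$E_B:=\{x\notin N_u:S_x\cap\overline B=\emptyset\}.$$
Let $\omega_\rho(z)$ be $1$ if the convex hull of $\gamma_{z,\rho}$ meets $\overline B$, and $0$ otherwise. By \eqref{near}, estimate \eqref{weight} holds with $E=E_B$.

For $\psi\in C_c(B)$ we have
$$\Bigl|\int\psi(y)\ind(\gamma_{z,\rho},y)\,dy\Bigr|\le\|\psi\|_\infty\,\phi_\rho(z)\,\omega_\rho(z).$$
By \eqref{m2}, the measure $\pr(\psi\,m_2)$ vanishes on all Borel subsets of $E_B$. Hence $|m_2|(E_B\times B)=0$. A countable base of disks $B$ gives (ii).

\smallskip\noindent{\em Step 5: proof of} (iii). For $r=1,2$ and $t\in\R$, consider the points $x\in J_u$ such that $t$ lies strictly between the $r$-th coordinates of $u^\pm(x)$. Let $y_{r,t}(x)$ be the point of $S_x$ with $r$-th coordinate $t$.

The measure $m_1$ is concentrated on the rectifiable set $M$ carrying $T_u$. By \eqref{m1} and Fubini's theorem, for a.e.\ $t$ we have $(x,y_{r,t}(x))\in M\cap\{y^r=t\}$ for $\Ha^{n-1}$-a.e.\ such $x$. For a.e.\ $t$ this slice of $M$ is countably $(n-1)$-rectifiable. Cover it, up to a null set, by $C^1$ manifolds of dimension $n-1$.

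By the area formula, the points of these manifolds where the projection on $\R^n$ is not an immersion have $\Ha^{n-1}$-null image. Near the other points the projection has a Lipschitz inverse. So $y_{r,t}$ is Lipschitz on each of countably many Borel sets that cover almost all of its domain.

Use a countable dense set of such values $t$. Removing an $\Ha^{n-1}$-null set, which we add to $N_u$ to form $N$, we write $J_u\setminus N$ as a countable union of Borel sets $E$ with the following property. Each $E$ lies in a $C^1$ hypersurface and carries Lipschitz maps $y_1,y_2$ with $y_1(x),y_2(x)\in S_x$ and $\inf_E|y_1-y_2|>0$.

The map $(x,t)\mapsto(x,y_1(x)+t(y_2(x)-y_1(x)))$ is locally bi-Lipschitz on $E\times\R$. Therefore, on $\{(x,y):x\in E,\ y\in S_x\}$, the measure $\Ha^n$ is absolutely continuous with respect to $|m_1|$. Since $|m|\ll\Ha^n$, (iii) follows from (ii).
\end{proof}

\subsection{Energy on null sets}
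\begin{proof}[Proof of Theorem~\ref{Tnull}]
Take a chart with $G=0$, and a unit vector $e$ orthogonal to $e_i$ and $e_j$. Let $K$ and $\zeta$ be as in Theorem~\ref{Tcited}(b). We first prove that
\begin{equation}\label{width}
\nu_{c,ij}\res K\le(\cot\alpha)\,\mu .
\end{equation}

For $0<t<1$, the map $\Psi(x):=x-t\zeta(x)e$ is a diffeomorphism of $\R^n$, with Jacobian $1-t\partial_e\zeta$. Let $F=hQ$. The surface $\Psi^{-1}(z+F)$ is a graph over $z+F$ in the direction $e$, of height at most $\e$. Together with part of the wall $z+\partial F+[0,\e]e$, it forms a disk spanning $z+\partial F$. Thus
$$P(u_k,z+F)\le\int_{\Psi^{-1}(z+F)}|Ju_k|\,d\Ha^2+\int_{z+\partial F+[0,\e]e}|Ju_k|\,d\Ha^2 .$$

The slope of this graph is at most $\cot\alpha/(1-t\partial_e\zeta)$. So its area element, multiplied by the Jacobian of $\Psi$, is at most $1-t\partial_e\zeta+\cot\alpha$. Multiply by $0\le\vf\in C_c(\Omega)$, integrate in $z$, and change variables by $z+q=\Psi(x)$, $q\in F$. Letting $k\to\infty$, we obtain
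\begin{multline*}
\int\vf(z)P(u,z+F)\,dz\le\int_F\int\vf(\Psi(x)-q)\,(1-t\partial_e\zeta+\cot\alpha)\,d\mu(x)\,d\Ha^2(q)\\
+4h\,\e\,\|\vf\|_\infty\,\mu(\Omega).
\end{multline*}
Here $\partial_e\zeta\ge1_K$ and $|\Psi(x)-x|\le\e$. Let $\e\to0$ and $t\to1$, then divide by $h^2$ and let $h\to0$. This gives $\nu_{c,ij}\le(1-1_K+\cot\alpha)\mu$, and hence \eqref{width}.

Now fix $\alpha$. By Theorem~\ref{Tcited}(a), for $\mu$-a.e.\ $x\in N$ the space $V(x)^\perp$ has dimension at least two. So our family contains a frame with
$$V(x)\cap C(e_1,\alpha)=V(x)\cap C(e_2,\alpha)=\{0\}.$$
Every coordinate plane other than that of $e_1,e_2$ is orthogonal to $e_1$ or to $e_2$. There are only countably many frames. Hence \eqref{width} and \eqref{nuP} give, for $\mu$-a.e.\ $x\in N$ and this frame,
$$\sum_{i<j}\frac{d\nu_{c,ij}}{d\mu}(x)\le\frac{d\Pl_u}{d\mu}(x)+\binom n2\cot\alpha .$$
Let $\alpha\to\pi/2$ along a sequence.
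\end{proof}

\subsection{Approximation up to the boundary}
\begin{proof}[Proof of Theorem~\ref{Texh}]
The hypothesis implies $\lambda\ge\Le^n$ and $\lambda\ge|Du|$. Let $\lambda':=\lambda+|u|\Le^n$. Choose nonempty open sets $\Omega_1\Subset\Omega_2\Subset\cdots$ exhausting $\Omega$, with $\lambda(\partial\Omega_j)=0$ and $\lambda'(\Omega\setminus\Omega_1)<\e$. For $j\ge1$ put
$$U_0:=\Omega_2,\qquad U_j:=\Omega_{2j+2}\setminus\overline{\Omega_{2j-1}},\qquad O_j:=U_{j-1}\cap U_j=\Omega_{2j}\setminus\overline{\Omega_{2j-1}} .$$
Let $\{u^j_k\}_k$ be an optimal sequence on $U_j$. By the hypothesis, its area on any open subset of $U_j$ with $\lambda$-null boundary converges to the $\lambda$-measure of that subset.

Take a cut-off function $\chi$ equal to $1$ near $\overline{\Omega_{2j-1}}$ and supported in $\Omega_{2j}$. Let $K\subset O_j$ be a compact set containing $\{0<\chi<1\}$. The maps
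$$w:=\chi\,u^{j-1}_k+(1-\chi)\,u^j_l$$
converge strictly to $u$ on $O_j$ as $k,l\to\infty$. For $k,l$ large, their area on $O_j\setminus K$ is at most $3\lambda(O_j)$. We repair their Jacobian near $K$.

Fix a small mesh $h$, and translate the cubical grid by $z\in[0,h)^n$. Consider the closed cubes meeting $K$. Keep $w$ on their edges and on the boundary of their union, which does not meet $K$. Fill in the rest by Lemma~\ref{Lext}.

In the estimates of that lemma, the sums over the prescribed faces have mean in $z$ at most
$$C\bigl(\|w\|_{W^{1,1}(O_j)}+\A(w,O_j\setminus K)\bigr).$$
By Lemma~\ref{Llines}, the sum of the Plateau terms converges in measure to that of $u$ as $k,l\to\infty$. By \eqref{poly}, the latter has mean at most $C\Pl_u(O_j)$. So for all large $k,l$, Chebyshev's inequality provides a $z$ for which the modified map $\tilde w$ satisfies
$$\A(\tilde w,O_j)+\int_{O_j}|\tilde w|\,dx\le C(n)\,\lambda'(O_j).$$
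Moreover, $\tilde w=w$ outside a compact subset of $O_j$.

Choose one large index $k_j$ for each $j$, and join the maps $u^j_{k_j}$ in this way. We obtain a locally Lipschitz map $v$ on $\Omega$, equal to $u^0_{k_0}$ on $\Omega_1$, with
$$\A(v,\Omega\setminus\Omega_1)+\int_{\Omega\setminus\Omega_1}|v|\,dx\le C\e .$$
If $k_0$ is large, it follows that
$$\|v-u\|_{L^1(\Omega)}\le C\e,\qquad\int_\Omega|\nabla v|\le|Du|(\Omega)+C\e,\qquad\A(v,\Omega)\le\lambda(\Omega)+C\e .$$
Letting $\e\to0$ concludes the proof.
\end{proof}

\section{Final remarks and open questions}\label{S5}

\subsection{Continuous maps}
Let $u\in BV(\Omega,\R^2)$ be continuous, with $\Pl_u(\Omega)<\infty$. Then \eqref{near} holds at every point, with $S_x=\{u(x)\}$. The proof of Theorem~\ref{Twind} therefore works with $N=\emptyset$, and we obtain $\Ab(u,\Omega)=\mathbf M(T_u)$. By Section~\ref{Sdiffuse}, continuity outside a Cantor set is not enough for this identity.

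\subsection{Other integrands and targets}
Theorem~\ref{Tmain} shows that the relaxed area equals $\mathbf M(T_u)$ exactly when $\Pl_u\le\gm_u$. This identity is the main hypothesis under which \cite{MS} computes the relaxation of polyconvex integrands. We have not treated such integrands when it fails.

Nor do we treat targets of dimension three or more. There the counterexample of \cite{CM} rules out locality already for $n=3$. For $n=2$ locality holds by \cite{Sc}, and it is natural to ask for a formula. Lemma~\ref{Lwords} uses that the target is a plane, so a different argument would be needed.

\end{document}
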